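\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\delta} \def\e{\varepsilon} \def\s{\sigma} \def\t{\tau} \def\k{\kappa}
\def\S{\Sigma} \def\Re{\mathbb{R}}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title[Stable Equilibria]{A Finite Characterization of Stable Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callejas, Govindan and Pahl \cite{CGP} bounded the number of levels in the lexicographic test for perfection and asked for a similar characterization of Kohlberg--Mertens stability. We give one that covers both robustness and minimality. It implies that the equilibria belonging to stable sets form a semi-algebraic set, which can be computed. The stable sets themselves admit no such description: a three-player game need not have a semi-algebraic stable set, and it is undecidable whether it has one.
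\end{abstract}
\maketitle

\section{Introduction}

Kohlberg and Mertens \cite{KM} call a closed set of equilibria stable if it is robust to all small trembles and is minimal with this property. The definition differs in kind from those of perfect and proper equilibrium. Those quantify only over real numbers, so they define semi-algebraic sets and can be checked in finitely many steps (see \cite{BZ}). Minimality quantifies over closed \emph{sets}. The Tarski--Seidenberg Theorem therefore does not apply to the most basic question about the concept: does a given equilibrium belong to a stable set? With two players, stable sets are finite \cite{JJB}. With more players they can be infinite \cite{HVJ}, and to our knowledge the question was not known to be decidable.

For perfection, Govindan and Klumpp \cite{GK} replaced sequences of trembles by lexicographic probability systems (LPSs), or equivalently by polynomials, of bounded order. Callejas, Govindan and Pahl \cite{CGP} (henceforth CGP) computed a bound and posed the corresponding problem for stable sets. Because of the difficulty with minimality, they proposed the robust components of perfect equilibria as the objects to be characterized.

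We prove three theorems. The first solves the problem in the form proposed by CGP: robustness of any closed set is equivalent to a lexicographic test whose order is singly exponential in the number of strategies. The second, which is our main result, deals with minimality. An equilibrium belongs to a stable set iff this is certified by one polynomial map of singly exponential degree. Hence the union of the stable sets is semi-algebraic, jointly in payoffs and strategies, and is computable. The third theorem shows that one cannot prove this by describing the stable sets one at a time. With three players, all of them may have infinitely many components, and two simple questions about them are undecidable.

The form of the lexicographic test follows \cite{GK} and Govindan and Wilson \cite{GW}, who give an exact characterization of stability for two players. Dilm\'e \cite{D} gives a lexicographic treatment of a related concept for outcomes. What our first theorem adds is a bound for any number of players that does not depend on the set being tested; it is a quantitative relative of Br\"ocker's results on limits of semi-algebraic sets \cite{Br}. Like CGP, we rely on the curve-selection bound of Basu and Roy \cite{BR}. The additional tool for minimality is a Helly-type property of semi-algebraic families (Proposition \ref{prop cover}), which reduces a condition on infinitely many scales of trembles to a condition on boundedly many.

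\section{Definitions and Statement of the Theorems}\label{sec def}

Let $G$ be a finite normal-form game with $N \ge 2$ players. Player $n$ has pure strategies $S_n$ and multilinear payoff function $G_n$. Put $\k = \sum_n |S_n|$, let $\S \subset \Re^\k$ be the set of mixed profiles, and let $\aff\S$ be its affine hull.

A \emph{tremble} is a vector $\eta \in \Re^\k$ with positive coordinates such that $\sum_s \eta_{n,s} < 1$ for each $n$. Let $E(\eta)$ be the set of equilibria of the game in which the players are restricted to profiles $x \ge \eta$. Thus $E(\eta)$ consists of the $x \in \aff\S$ with $F(\eta,x) \ge 0$ for every $F$ in the list $\mathcal F$ of polynomials
\[
x_{n,s} - \eta_{n,s}, \qquad (x_{n,s} - \eta_{n,s})\bigl(G_n(s,x_{-n}) - G_n(s',x_{-n})\bigr) \qquad (s,s' \in S_n).
\]
These have degree at most $N$. The correspondence $E$ is upper hemicontinuous, with nonempty compact values.

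\begin{definition}
A closed set $X \subseteq \S$ is \emph{robust} if for each $\e > 0$ there is $\d > 0$ such that $E(\eta)$ has a point within $\e$ of $X$ for every tremble with $\|\eta\| < \d$. A \emph{stable set} is a minimal robust set. A \emph{stable equilibrium} is a profile that belongs to some stable set.
\end{definition}

A \emph{limit set} is a Hausdorff limit of sets $E(\eta^k)$ with $\eta^k \to 0$. Since the nonempty closed subsets of $\S$ form a compact space, a closed set is robust iff it meets every limit set. By compactness and Zorn's Lemma, every robust set therefore contains a stable set. Limit sets lie in the closed set of perfect equilibria, and hence so do stable sets. The definition is thus equivalent to the one in \cite{KM}.

Let $c$ be a sufficiently large absolute integer constant; it is determined by the results quoted in Section \ref{sec facts}. Put
\[
K = N^{c\k^2}, \qquad \ell = K^{c\k}, \qquad M = N^{c\k^4}.
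\]

\begin{definition}\label{def response}
A \emph{lexicographic tremble} is a polynomial map $\eta: \Re \to \Re^\k$ of degree at most $K$ such that $\eta(0) = 0$ and each coordinate is nonzero, with positive lowest-order coefficient. A profile $\s$ is a \emph{response} to $\eta$ if there are an integer $1 \le q \le \ell$ and a polynomial map $x: \Re \to \aff\S$ of degree at most $\ell^2$ such that:
\begin{enumerate}
\item $x(0) = \s$;
\item for each $F \in \mathcal F$, the coefficients of $t^0, \ldots, t^{\ell^2}$ in $F(\eta(t^q), x(t))$ form a lexicographically nonnegative vector.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm robust}
A closed set $X \subseteq \S$ is robust iff it contains a response to every lexicographic tremble.
\end{theorem}

We turn to minimality. A statement holds \emph{for $t_1 \gg \cdots \gg t_m$} if for all sufficiently small $t_1 > 0$ it holds for all sufficiently small $t_2 > 0$, and so on, each threshold depending on the earlier variables.

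\begin{definition}
Fix $\s \in \S$. A \emph{probe} is a triple $p = (\eta, \e, r)$ consisting of a tremble and two positive numbers. It defines two open subsets of $\S$:
\[
V(p) = \{\, x \in \S \mid \operatorname{dist}(x, E(\eta)) < \e \,\}, \qquad O(p) = \{\, x \in V(p) \mid \|x - \s\| > r \,\}.
\]
\end{definition}

\begin{theorem}\label{thm main}
There is an integer $m$, computable from the numbers $|S_n|$, with the following property. A profile $\s$ is a stable equilibrium of $G$ iff there is a polynomial map $p: \Re \to \Re^{\k+2}$ of degree at most $M$, with $p(0) = 0$, such that:
\begin{enumerate}
\item for all small $t > 0$, $p(t)$ is a probe and $\S \setminus V(p(t))$ is not robust;
\item $\S \setminus \bigl(O(p(t_1)) \cup \cdots \cup O(p(t_m))\bigr)$ is robust for $t_1 \gg \cdots \gg t_m$.
\end{enumerate}
\end{theorem}

Condition (1) says that every robust set must meet $V(p(t))$. Condition (2) says that a robust set can avoid the part of $V(p(t))$ that is far from $\s$, and can do so at $m$ scales at once. Both are first-order conditions on $G$, $\s$ and the finitely many coefficients of $p$. Quantifier elimination therefore gives the following.

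\begin{corollary}\label{cor}
For given strategy sets, the set of pairs $(G,\s)$ such that $\s$ is a stable equilibrium of $G$ is semi-algebraic. A quantifier-free description of it, with integer coefficients, can be computed.
\end{corollary}

\begin{theorem}\label{thm undecidable}
\leavevmode
\begin{enumerate}
\item There is a three-player game in which every stable set has infinitely many connected components.
\item No algorithm decides whether a three-player game with integer payoffs has a semi-algebraic stable set.
\item No algorithm decides, given such a game and a parallelogram in $\S$ with rational vertices, whether some stable set contains the parallelogram.
\end{enumerate}
\end{theorem}

\begin{remark}
All three parts of Theorem \ref{thm undecidable} fail for two players, whose stable sets are finite. If the parallelogram in (3) is replaced by a finite set, the problem is decidable for any number of players (Remark \ref{rem finite}).
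\end{remark}

\begin{remark}
As in \cite{GK,CGP}, polynomials are a way of writing LPSs. Suppose $x(t) = \sum_{j \le L} x^jt^j$ lies in $\S$ for small $t \ge 0$. For small $a > 0$, the sums $\varrho^k = \sum_{j \le k} a^jx^j$ lie in $\S$, and $x(at) = (1-t)\sum_{k<L} t^k\varrho^k + t^L\varrho^L$. So $x$ corresponds to the LPS profile $(\varrho^0, \ldots, \varrho^L)$. Unlike the test for perfection, the test in Theorem \ref{thm robust} has a universal quantifier, which ranges over the $\k K$ coefficients of $\eta$.
\end{remark}

\begin{remark}
When payoffs are integers, the stable equilibria form a nonempty semi-algebraic set defined over $\mathbb Q$. Hence there is a stable equilibrium with algebraic coordinates, and one can be computed.
\end{remark}

\section{Some Facts About Polynomials and Sequences}\label{sec facts}

A semi-algebraic set has \emph{degree at most $d$} if it is a Boolean combination of sign conditions on real polynomials of degree at most $d$, in any finite number. The \emph{format} of a first-order formula consists of its number of variables and the number and degrees of its polynomials. We use three known results, in which $d \ge 2$ and the implied constants are absolute.

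\begin{itemize}
\item[(QE)] A formula with polynomials of degree at most $d$ and quantifier blocks of sizes $k_1, \ldots, k_\omega$ defines a set of degree at most $d^{O(k_1)\cdots O(k_\omega)}$. This bound does not depend on the number of polynomials or of free variables. The elimination is effective \cite[Theorem 14.16]{BPR}.
\item[(SC)] For given $d$ and $\nu$, the number of sign vectors realized by $s$ polynomials of degree at most $d$ on $\Re^\nu$ is bounded by an explicit polynomial in $s$ \cite[Chapter 7]{BPR}.
\item[(CS)] If $U \subseteq \Re^\nu$ has degree at most $d$ and $z$ is in its closure, then there is a semi-algebraic path that starts at $z$, lies in $U$ thereafter, and has a Zariski closure of degree at most $O(d)^{4\nu+3}$ \cite{BR}.
\end{itemize}

\begin{lemma}\label{lem arc}
In (CS), suppose the first coordinate is positive on $U$ and zero at $z$. Then there is an analytic map $\phi$ with $\phi(0) = z$, with $\phi(t) \in U$ for small $t > 0$, and with $\phi_1(t) = t^q$ for some integer $q \ge 1$, such that the following holds. For each polynomial $g$, either $g \circ \phi \equiv 0$ or $g \circ \phi$ vanishes at $0$ to order at most $d^{O(\nu)}\deg g$. In particular $q \le d^{O(\nu)}$.
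\end{lemma}

\begin{proof}
Near $z$, the first coordinate $u$ is strictly increasing along the path in (CS), and the other coordinates are convergent Puiseux series in $u$. Let $q$ be the least common denominator of their exponents, and obtain $\phi$ by putting $u = t^q$. For small complex $t$, the points $\phi(t)$ lie on an irreducible curve $C$ of degree $d^{O(\nu)}$.

The map $\phi$ is injective on a small complex disc. Indeed, $\phi(t) = \phi(t')$ implies $t' = \zeta t$ with $\zeta^q = 1$, and for $\zeta \ne 1$ the map $\phi(\zeta t) - \phi(t)$ is not identically zero, by the choice of $q$. If $g \circ \phi$ has finite order $o \ge 1$, then for small $w \neq 0$ the equation $g(\phi(t)) = w$ has $o$ distinct roots in the disc. They give $o$ points of $C$ at which $g = w$. As $g$ is not constant on $C$, B\'ezout's Theorem gives $o \le \deg C \cdot \deg g$.
\end{proof}

A sequence in $\Re^\nu$ is \emph{generic} if each nonzero polynomial vanishes at only finitely many of its terms. Given nonempty open sets $U_k$, there is a generic sequence with $p^k \in U_k$: choose all the coordinates of all the terms to be algebraically independent over $\mathbb Q$. If there are $D$ monomials of degree at most $d$, their values at any $D$ terms then form a nonsingular matrix. So a nonzero polynomial of degree at most $d$ vanishes at fewer than $D$ terms.

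The next lemma combines Lemma \ref{lem arc} with the argument by which Blume, Brandenburger and Dekel \cite{BBD} extract an LPS from a sequence.

\begin{lemma}\label{lem curve}
Let $p^k \to 0$ be a generic sequence in $\Re^\nu$ and let $d \ge 2$. There is a polynomial map $p: \Re \to \Re^\nu$ of degree $d^{O(\nu)}$, with $p(0) = 0$, such that the following holds for every $m$ and every $Z \subseteq (\Re^\nu)^m$ of degree at most $d$. If $(p^{k_1}, \ldots, p^{k_m}) \in Z$ whenever $k_1 < \cdots < k_m$, then $(p(t_1), \ldots, p(t_m)) \in Z$ for $t_1 \gg \cdots \gg t_m$.
\end{lemma}

\begin{proof}
Let $W$ be the space of polynomials of degree at most $d$. Evaluation at $p^k$ is a nonzero functional on $W$ for large $k$. Scaled to unit norm, these functionals converge along a subsequence to some $\lambda \ne 0$. Choose $f_1$ with $\lambda(f_1) = 1$, and repeat the argument on $\ker\lambda$, as genericity allows. We obtain a basis $f_1, \ldots, f_D$ of $W$ and a subsequence along which
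\begin{equation}\label{eq scale}
f_i > 0 \quad (i \le D) \qquad \text{and} \qquad f_{i+1}/f_i \to 0 \quad (i < D).
\end{equation}
The origin is thus in the closure of
\[
U = \{\, (e,z) \mid e > 0,\ f_i(z) > 0 \ (i \le D),\ ef_i(z) - f_{i+1}(z) > 0 \ (i < D) \,\}.
\]
Take $\phi$ from Lemma \ref{lem arc}. The polynomials defining $U$ have order $d^{O(\nu)}$ along $\phi$. Truncating $\phi$ at the largest of these orders leaves their lowest-order terms unchanged, so the truncation $(e(t), p(t))$ lies in $U$ for small $t > 0$. Hence \eqref{eq scale} also holds along $p(t)$ as $t \downarrow 0$.

A nonzero polynomial of degree at most $d$ in each of $z_1, \ldots, z_m \in \Re^\nu$ has a unique expansion
\[
Q = \sum a_{i_1 \ldots i_m} f_{i_1}(z_1) \cdots f_{i_m}(z_m).
\]
Among its nonzero coefficients, take the one for which $(i_m, \ldots, i_1)$ is lexicographically least. We claim that $Q(p(t_1), \ldots, p(t_m))$ has the sign of this coefficient for $t_1 \gg \cdots \gg t_m$. Write $Q = \sum_i Q_i(z_1, \ldots, z_{m-1})f_i(z_m)$ and let $i$ be least with $Q_i \not\equiv 0$. By induction on $m$, $Q_i$ has the claimed sign for $t_1 \gg \cdots \gg t_{m-1}$. By \eqref{eq scale}, $Q$ then has that sign for small $t_m$.

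The same argument gives the same sign at $(p^{k_1}, \ldots, p^{k_m})$ when $k_1, \ldots, k_m$ are chosen in turn, each sufficiently far along the subsequence. Apply this to the polynomials that describe $Z$.
\end{proof}

Now let $\psi(w; z_1, \ldots, z_a)$ be a first-order formula in vector variables, and let $z^1, z^2, \ldots$ be a sequence. For an increasing $a$-tuple $J$ of indices, write $\psi(w;J)$ for the truth value of $\psi$ at the corresponding terms. An index $k$ is \emph{critical for $w$} if there are increasing tuples $J, J'$ with $\psi(w;J) \ne \psi(w;J')$, where $J'$ is obtained from $J$ by replacing $k$ with $k+1$. The following is a version of a theorem of Baldwin and Benedikt \cite{BB} (see also \cite{Si}). We include a proof because we need a computable bound.

\begin{lemma}\label{lem critical}
There is $B$, computable from the format of $\psi$, such that every sequence has a subsequence for which each $w$ has at most $B$ critical indices, and such that this remains true of all further subsequences.
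\end{lemma}

\begin{proof}
By (QE) and (SC), we can compute $v$ such that, for any $v$ tuples $J_1, \ldots, J_v$, the vector $(\psi(w;J_j))_{j \le v}$ takes fewer than $2^v$ values as $w$ varies. By Ramsey's Theorem, pass to a subsequence on which the set of values taken depends only on the relative order of the indices occurring in $J_1, \ldots, J_v$. Further subsequences inherit this property.

Put $B = (4a+5)v$, and suppose $w$ has $B$ critical indices. For each such $k$, fix tuples $J, J'$ as in the definition. Draw an arrow from $k$ to another critical index $k'$ if $J \cup J'$ contains $k'$ or $k'+1$. At most $2(a+1)$ arrows leave each index, so every subgraph has a vertex with at most $4(a+1)$ neighbors. Choosing greedily, we find $v$ critical indices $k_1, \ldots, k_v$ with no arrows between them. Let $J_j, J_j'$ be their tuples.

For any $Y \subseteq \{1, \ldots, v\}$, consider the map on $\bigcup_j J_j$ that raises $k_j$ by one for $j \in Y$ and fixes all other indices. It is strictly increasing. It takes $J_j$ to $J_j'$ for $j \in Y$ and fixes $J_j$ for $j \notin Y$. By choosing $Y$, we can make $w$ realize any vector of truth values on the image tuples. These have the same relative order as $J_1, \ldots, J_v$, so all $2^v$ vectors are realized on $J_1, \ldots, J_v$, a contradiction.
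\end{proof}

\begin{proposition}\label{prop cover}
Let $(H_\gamma)$ and $(O_z)$ be families of subsets of $\Re^\k$, each defined by a first-order formula. There is $m$, computable from the two formats, with the following property. If $(z^k)$ is a sequence such that no $H_\gamma$ is covered by $m$ of the sets $O_{z^k}$, then it has a subsequence along which no $H_\gamma$ is covered by finitely many of them.
\end{proposition}

\begin{proof}
A \emph{run} of a set of integers is a maximal block of consecutive members. Apply Lemma \ref{lem critical} to the formula $x \in O_z$. After passing to a subsequence, each set $\{\, k \mid x \in O_{z^k} \,\}$ has at most $b$ runs, with $b$ computable.

Define $m_0 = 4, m_1, \ldots, m_b$ recursively. For $j < b$, $1 \le a \le 3b$ and $e \in \{0,1\}^a$, let $\psi_{j,e}(\gamma, y_1, \ldots, y_{m_j}; z_1, \ldots, z_a)$ be the formula
\[
\exists x \in H_\gamma \setminus (O_{y_1} \cup \cdots \cup O_{y_{m_j}}) \ \text{ such that, for each } i \le a, \quad x \in O_{z_i} \iff e_i = 1.
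\]
Let $B_j$ be the sum over $a$ and $e$ of the bounds from Lemma \ref{lem critical}, and put $m_{j+1} = m_j + 4B_j$. Let $m = m_b$. Pass to a subsequence to which the lemma applies for all these formulas, and write $O_k$ for $O_{z^k}$. We show that its \emph{even} terms form the required subsequence.

Suppose instead that $H_\gamma \subseteq O_2 \cup O_4 \cup \cdots \cup O_{2n}$. For $x \in H_\gamma$, let $I(x) = \{\, k \le 2n \mid x \in O_k \,\}$; this set always contains an even number. Call the sets $\{2i-1, 2i\}$, $i \le n$, \emph{pairs}. Let $A_0$ be the union of the first and last pairs. Given $A_j$ with $|A_j| \le m_j$, let $w_j$ consist of $\gamma$ and the terms $z^k$, $k \in A_j$, repeated if necessary. Obtain $A_{j+1}$ from $A_j$ by adding each pair that contains $k$ or $k+1$, where $k$ is critical for $w_j$ and some $\psi_{j,e}$. Then $|A_{j+1}| \le m_{j+1}$.

By hypothesis, for each $j \le b$ there are points $x \in H_\gamma$ with $I(x) \cap A_j = \emptyset$. Let $\rho_j$ be the largest number of runs of $I(x)$ among them. Since $b \ge \rho_0 \ge \cdots \ge \rho_b \ge 1$, there is $j < b$ with $\rho_j = \rho_{j+1}$. Take $x \in H_\gamma$ such that $I(x)$ misses $A_{j+1}$ and has $\rho_j$ runs.

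Each run of $\{1, \ldots, 2n\} \setminus A_{j+1}$, which we call a \emph{gap}, has the form $\{\alpha+1, \ldots, \beta-1\}$ with $\alpha$ even and $\beta$ odd. The intervals $[\alpha,\beta]$ are disjoint, and none of $\alpha, \ldots, \beta-1$ is critical for $w_j$ and any $\psi_{j,e}$. For each gap containing $h \ge 1$ runs of $I(x)$, choose
\[
\alpha = k_0 < k_1 < \cdots < k_{2h} \le \beta \quad \text{with} \quad k_i \in I(x) \iff i \text{ is odd}.
\]
Together these indices form a tuple $J$ of length at most $3b$. The point $x$ shows that $\psi_{j,e}(w_j;J)$ is true for the corresponding pattern $e$.

In each such gap, lower $k_1$ to $\alpha+1$ in unit steps, then $k_2$ to $\alpha+2$, and so on. No step is at a critical index, so the formula stays true. Hence there is $x' \in H_\gamma$ such that $I(x')$ misses $A_j$ and has the singletons $\{\alpha+1\}, \{\alpha+3\}, \ldots, \{\alpha+2h-1\}$ among its runs, for each of these gaps. That makes $\rho_j$ runs, and by the definition of $\rho_j$ there are no others. So $I(x')$ contains only odd numbers, a contradiction.
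\end{proof}

\section{Proof of Theorem \ref{thm robust}}

For a lexicographic tremble $\eta$, let $H(\eta)$ be the set of $\s$ such that $(0,\s)$ is in the closure of
\[
Z_\eta = \{\, (u,x) \mid u > 0,\ x \in \aff\S,\ F(\eta(u),x) \ge 0 \text{ for all } F \in \mathcal F \,\}.
\]
It is a compact subset of $\S$. We first show that $H(\eta)$ is the set of responses to $\eta$.

Let $\s \in H(\eta)$. The set $Z_\eta$ has degree at most $K+N$. Lemma \ref{lem arc} gives an analytic path $(t^q, x(t))$ that starts at $(0,\s)$ and enters $Z_\eta$, with $q \le (K+N)^{O(\k)} \le \ell$. Truncate $x$ at degree $\ell^2$. The truncation takes values in $\aff\S$, and the coefficients of $F(\eta(t^q),x(t))$ up to degree $\ell^2$ are unchanged. So $\s$ is a response.

Let $\s \notin H(\eta)$. There is a closed ball $C$ around $\s$ in $\aff\S$ such that
\[
g(u) = \min_{x \in C}\, \max_{F \in \mathcal F}\, \bigl(-F(\eta(u),x)\bigr)
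\]
is positive for small $u > 0$. The set $\{\, (u,w) \mid g(u) \le w \,\}$ is defined with one block of $\k$ quantifiers, so by (QE) it has degree at most $\ell$. Each point $(u,g(u))$ is on its boundary, and hence is a zero of one of the finitely many nonzero polynomials $P$ describing it. Since $g(u) > 0$, we may divide each $P$ by a power of $w$ and assume $P(\cdot,0) \not\equiv 0$. Then
\[
|P(u,0)| = |P(u,0) - P(u,g(u))| = O(g(u)),
\]
so $g(u) \ge \theta u^\ell$ for some $\theta > 0$ and all small $u > 0$. If $\s$ were a response, Definition \ref{def response} would give $g(t^q) = O(t^{\ell^2+1})$. This is impossible, as $q\ell \le \ell^2$.

Now let $X$ be robust. The distance between $E(\eta(u))$ and $X$ tends to zero with $u$, so $X$ meets $H(\eta)$ for every lexicographic tremble $\eta$.

Conversely, suppose $X$ is not robust. For some $\e > 0$ there are arbitrarily small trembles $\eta$ such that $E(\eta)$ is at distance more than $\e$ from $X$. By upper hemicontinuity these trembles form an open set, so they include a generic sequence $\eta^k \to 0$. For $\s \in X$, let $W_\s$ be the set of trembles with $\operatorname{dist}(\s, E(\eta)) > \e$. It contains every $\eta^k$. By (QE) it has degree at most $d = N^{O(\k)}$, where $d$ does not depend on $\s$.

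Lemma \ref{lem curve} gives a single polynomial map $\eta(\cdot)$ of degree $d^{O(\k)} \le K$, with $\eta(0) = 0$, whose values are trembles for small $t > 0$, and such that for each $\s \in X$ we have $\eta(t) \in W_\s$ for small $t > 0$. It is a lexicographic tremble, and $H(\eta) \cap X = \emptyset$. \qed

\section{Proof of Theorem \ref{thm main}}

The sets $H(\eta)$, indexed by the coefficients of the lexicographic tremble $\eta$, and the sets $O(p)$, indexed by probes, are defined by formulas whose formats depend only on the numbers $|S_n|$. Let $m$ be the integer that Proposition \ref{prop cover} gives for these two families.

Suppose $p$ satisfies (1) and (2). For $0 \le i \le m$, let $\Phi_i(t_1, \ldots, t_i)$ be the statement that the set in (2) is robust for $t_{i+1} \gg \cdots \gg t_m$. Then $\Phi_0$ is true, and $\Phi_i(t_1, \ldots, t_i)$ implies $\Phi_{i+1}(t_1, \ldots, t_i, t)$ for all small $t > 0$. We can therefore choose a sequence $t^k \downarrow 0$, one term at a time, so that (1) holds at each term and each $\Phi_i$ holds at every $i$ terms taken in order. Put $p^k = p(t^k) = (\eta^k, \e^k, r^k)$.

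The complement of the union of any $m$ of the sets $O(p^k)$ is robust, so no $m$ of them cover a set $H(\eta)$. By Proposition \ref{prop cover}, we may pass to a subsequence along which no finite number of them do. Each $H(\eta)$ is compact and each $O(p^k)$ is open. Hence the closed set $\S \setminus \bigcup_k O(p^k)$ meets every $H(\eta)$. By Theorem \ref{thm robust} it is robust, so it contains a stable set $X$.

By (1), $X$ meets $V(p^k)$. As $X$ misses $O(p^k)$, it has a point within $r^k$ of $\s$. Since $r^k \to 0$ and $X$ is closed, $\s \in X$.

For the other direction, let $X$ be a stable set containing $\s$, and fix $k \ge 1$. The closed set $X_k = \{\, x \in X \mid \|x - \s\| \ge 1/k \,\}$ is a proper subset of $X$, so it is not robust. Hence there are $\e_0 \in (0,1/k)$ and arbitrarily small trembles $\eta$ for which $E(\eta)$ is at distance more than $\e_0$ from $X_k$. There is also $\d \in (0,1/k)$ such that, whenever $\|\eta\| < \d$, the set $E(\eta)$ is within Hausdorff distance $\e_0/2$ of some limit set. Otherwise a sequence of counterexamples tending to zero would have a subsequence converging to a limit set.

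Let $U_k$ be the set of probes $(\eta,\e,r)$ such that $E(\eta)$ is at distance more than $\e_0$ from $X_k$ and
\[
\|\eta\| < \d, \qquad \e_0/2 < \e < \e_0, \qquad 1/k < r < 2/k.
\]
It is nonempty and open. For $p \in U_k$, the set $V(p)$ contains a limit set, so $\S \setminus V(p)$ is not robust. Also $V(p)$ misses $X_k$, so $O(p)$ misses $X$.

Choose a generic sequence with $p^k \in U_k$; it tends to zero. Let $Z_1$ be the set of probes $p$ for which $\S \setminus V(p)$ is not robust. Let $Z_2$ be the set of $m$-tuples of probes $p_i = (\eta_i,\e_i,r_i)$ for which $\S \setminus \bigcup_i O(p_i)$ is robust. Every term of the sequence is in $Z_1$. Every $m$-tuple of terms is in $Z_2$, because the complement in question contains $X$.

It remains to bound the degrees of these sets. A tuple of probes is in $Z_2$ iff for all $\e' > 0$ there is $\d' > 0$ such that, for all trembles with $\|\eta'\| < \d'$, there are $x \in E(\eta')$ and $y \in \S$ with $\|x-y\| < \e'$ such that, for all $z \in \Re^\k$,
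\[
\bigwedge_{i \le m} \bigl(\, \|y - \s\| \le r_i \ \text{ or } \ z \notin E(\eta_i) \ \text{ or } \ \|y - z\| \ge \e_i \,\bigr).
\]
The blocks have sizes $1, 1, \k, 2\k, \k$, and the polynomials have degree at most $N$. By (QE), $Z_2$ has degree $N^{O(\k^3)}$, whatever the value of $m$. The same argument applies to $Z_1$. Lemma \ref{lem curve} now gives a polynomial map of degree $N^{O(\k^4)} \le M$ that satisfies (1) and (2). \qed

\begin{remark}\label{rem finite}
Given profiles $\s^1, \ldots, \s^j$ and a closed semi-algebraic set $Y$, such as a component of equilibria, one can ask for a stable set $X$ with $\{\s^1, \ldots, \s^j\} \subseteq X \subseteq Y$. Let $p$ consist of one probe for each $\s^i$, and impose (1) on each of them. Let $O(p)$ be the union of $\S \setminus Y$ and the $j$ corresponding open sets. The proof is unchanged, except that $m$ and $M$ now also depend, computably, on $j$ and the format of $Y$. So this question too is decidable.
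\end{remark}

\section{Proof of Theorem \ref{thm undecidable}}

A \emph{graph} will mean a nonempty finite union $R \subset \Re^D \times \Re^D$ of polytopes with rational vertices. Its elements $(a,b)$ are \emph{edges}, and an edge $(a,a)$ is a \emph{loop}. A \emph{cover} is a closed subset of $\Re^D$ that contains an endpoint of every edge. Every cover contains a minimal one. The next lemma turns minimal covers into stable sets. It uses the familiar device of having one player check another's arithmetic, as in \cite{Bu,EY}. Here the inputs to the arithmetic are trembles, so the intermediate results vanish in the limit.

\begin{lemma}\label{lem game}
From a graph $R$ one can construct a three-player game with integer payoffs and a rational affine injection $\iota: \Re^D \to \aff\S$ such that:
\begin{enumerate}
\item for each minimal cover $T$, the set $\iota(T)$, together with at most one more point, is a stable set;
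\item for each stable set $X$, there is a minimal cover $T \supseteq \iota^{-1}(X)$ that is the image, under a linear map, of a relatively open and closed subset of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling, all coordinates of points of $R$ have absolute value at most $1/(2D)$. Let $\mathcal V$ be the disjoint union of the vertex sets of the polytopes. Write $v = (a_v,b_v)$ for $v \in \mathcal V$, and $v \not\sim v'$ if $v$ and $v'$ come from different polytopes. For variables $\alpha \in [0,1]^{\mathcal V}$, $\pi \in [0,1]$ and $x \in [-1,1]^D$, put
\begin{gather*}
\mu = \sum_v \alpha_v, \qquad \bar a = \sum_v \alpha_va_v, \qquad \bar b = \sum_v \alpha_vb_v,\\
P_0 = \mu^3 - \sum_{v \not\sim v'} \alpha_v\alpha_{v'}, \qquad P_i = \|\mu x - \bar b\|^2(\mu x_i - \pi\bar a_i) \quad (1 \le i \le D).
\end{gather*}
Every monomial of $P_0, \ldots, P_D$ contains some $\alpha_v$. Write each monomial as a word in the variables that begins with some $\alpha_v$, and let $W$ be the set of nonempty prefixes of these words. For $w \in W$, let $\xi_w$ be its last letter and $w^-$ the word without that letter. Introduce variables $y_w$, with $y_\emptyset = 1$. Let $L_i(y)$ be the linear form obtained from $P_i$ by replacing each monomial $w$ with $y_w$.

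Player 1 chooses $(\alpha,\pi,x)$, player 2 chooses $y \in [-1,1]^W$, and player 3 chooses $(z,z') \in [-1,1]^W \times [-1,1]^D$. Their pure strategies are the vertices of these three boxes. Up to a positive factor that clears denominators, the payoffs are
\begin{gather*}
G_1 = -\mu + \pi L_0(y) - \langle x,z' \rangle, \qquad G_2 = -\langle y,z \rangle,\\
G_3 = \sum_{w \in W} z_w(y_w - y_{w^-}\xi_w) + \sum_{i=1}^D z_i'L_i(y).
\end{gather*}
They are affine in each player's vector. So expected payoffs depend on a mixed profile $\s$ only through its vector of means $\Pi(\s) = (\alpha,\pi,x,y,z,z')$, where $\Pi$ is linear.

\emph{Equilibria of perturbed games.} Under a tremble $\eta$, player $n$ chooses among the strategies $\eta_n + (1-\d_n)\t_n$, where $\d_n = \sum_s \eta_{n,s}$ and $\t_n$ is any mixed strategy. The means of these strategies fill a box that lies in the interior of the original box and converges to it as $\eta \to 0$. A mean vector is optimal iff each coordinate with a positive coefficient in the player's payoff is at its upper bound, and each with a negative coefficient is at its lower bound.

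Let $\eta$ be small and consider an equilibrium. The vector $\alpha$ is at its lower bound, which is small and positive. We claim that $y_w$ equals the value of the monomial $w$. By induction on length, $y_{w^-}\xi_w$ equals that value, which is at most $\max_v \alpha_v$ in absolute value. If $y_w$ were larger, $z_w$ would be near $1$, and so $y_w$ would be near $-1$, which is absurd. The opposite inequality is excluded in the same way. As $y$ is interior, $z = 0$. Moreover $L_i(y) = P_i$ for all $i$.

If $P_i > 0$ for some $i \ge 1$, then $z_i'$ is near $1$ and $x_i$ is near $-1$. Since $|\bar a_i| \le \mu/2$, this gives $P_i \le 0$. Similarly $P_i < 0$ is impossible. Therefore
\[
x = \bar b/\mu \qquad \text{or} \qquad x = \pi\bar a/\mu.
\]
Both points are interior, so $z' = 0$. Finally, $\pi$ is at its upper bound if $P_0 > 0$, at its lower bound if $P_0 < 0$, and anywhere between them if $P_0 = 0$. Conversely, every feasible profile whose means satisfy these conditions is an equilibrium.

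\emph{Limit sets.} Call the image $\Pi(H)$ of a limit set $H$ a \emph{trace}. On a trace, all coordinates other than $(\pi,x)$ vanish, and we omit them. Consider a sequence of trembles that defines $H$. Suppose $P_0 \ge 0$ along a subsequence. There the probability vector $\lambda = \alpha/\mu$ satisfies $\sum_{v \not\sim v'} \lambda_v\lambda_{v'} \le \mu$, so each of its limit points is supported on the vertices of one polytope. The trace then contains $(1,a)$ and $(1,b)$ for some edge $(a,b)$. Otherwise $P_0 < 0$ eventually, and the trace lies in $\{\pi = 0\}$ and contains $(0,0)$.

For each edge $(a,b)$, the set $\{(1,a),(1,b)\}$ is a trace. To see this, write $(a,b)$ as an average, with weights $\lambda$, of the vertices of one polytope. Let $\lambda^0$ be uniform on $\mathcal V$, and put $\alpha = \mu((1-\mu^2)\lambda + \mu^2\lambda^0)$ with $\mu \downarrow 0$. Then $P_0 \ge \mu^3 - 2\mu^4 > 0$. This $\alpha$ is the lower bound when $\eta_1$ is $2\mu$ times a completely mixed strategy under which the first block of coordinates has mean $\alpha/(2\mu)$.

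Next, each limit set $H = \lim E(\eta^k)$ equals $\Pi^{-1}(\Pi(H))$. Indeed, let $\Pi(\s)$ be a limit of vectors $\zeta^k \in \Pi(E(\eta^k))$. For $\eta_n^k + (1-\d_n^k)\t_n^k$ to have mean $\zeta_n^k$, the strategy $\t_n^k$ must have a prescribed mean, which lies in the original box and converges to the mean of $\s_n$. We obtain such $\t_n^k \to \s_n$ by adjusting $\s_n$ one coordinate at a time, moving probability between vertices that differ only in that coordinate. The resulting profiles lie in $E(\eta^k)$ and converge to $\s$.

\emph{Stable sets.} Call a closed set of mean vectors \emph{blocking} if it meets every trace. By the last paragraph, $X$ is robust iff $\Pi(X)$ is blocking. By the description of the traces, a closed set $Y$ is blocking iff $\{\, x \mid (1,x) \in Y \,\}$ is a cover and $Y$ meets all the traces in $\{\pi = 0\}$. So the minimal blocking sets are the sets $(\{1\} \times T) \cup Y^0$, where $T$ is a minimal cover and $Y^0 \subseteq \{\pi = 0\}$ is minimal for the second requirement. One possible $Y^0$ is $\{(0,0)\}$, or the empty set if that requirement is vacuous.

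Define $\iota(x)$ as follows. Player 1 chooses $\alpha = 0$, $\pi = 1$, and the vertex $s \in \{-1,1\}^D$ with probability $2^{-D}(1 + \langle s,x \rangle)$. The others mix uniformly. Then $\Pi(\iota(x)) = (1,x)$, and $\iota(x) \in \S$ for $x \in [-1/(2D), 1/(2D)]^D$, a cube that contains every minimal cover. A closed set that $\Pi$ maps bijectively onto a minimal blocking set is stable, which proves (1). If $X$ is stable, then $\Pi(X)$ is a minimal blocking set, since a smaller one, $Y$, would give the smaller robust set $X \cap \Pi^{-1}(Y)$. The part of $X$ on which $\pi = 1$ then proves (2).
\end{proof}

In particular, the game has a semi-algebraic stable set iff $R$ has a semi-algebraic minimal cover. Also, a set $A$ lies in a minimal cover iff $\iota(A)$ lies in a stable set. It remains to choose the graphs.

\subsection*{Part (1)}
Let $R = \{\, (u,u/2) \mid 0 \le u \le 1 \,\}$. A closed subset of $\Re$ with finitely many components either misses or contains some interval $(0,\e)$. In the first case it is not a cover. In the second it is not a minimal cover, as $(\e/4,\e/3)$ can be removed. So every minimal cover has infinitely many components. By Lemma \ref{lem game}(2), so does every stable set.

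\subsection*{Encoding a Turing machine}
We use the standard encoding of computations by tilings of a quadrant \cite{Wa}. Take a Turing machine with tape squares $0, 1, \ldots$, started at square $0$ on a blank tape, that never moves off the left end. If it halts, let its last configuration repeat forever. By having it visit square $0$ between the steps of its computation, we may assume that if it does not halt, then its head enters and leaves square $0$ infinitely often. Halting is undecidable for such machines.

Let $\omega(i,j)$ be the content of square $i$ at date $j$, including the state if the head is there, and put $\omega(-1,j) = \#$. These symbols belong to a finite alphabet. Let $Q$ be the set of triples of symbols, and put
\[
\t^*(i,j) = (\omega(i-1,j), \omega(i,j), \omega(i+1,j)) \qquad (i,j \ge 0).
\]
The machine gives a function $f$ on $Q$ with $\omega(i,j+1) = f(\t^*(i,j))$. By induction on $j$, $\t^*$ is the only $Q$-valued function $\t$ that satisfies the following rules.
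\begin{itemize}
\item[(H)] The last two entries of $\t(i,j)$ are the first two entries of $\t(i+1,j)$.
\item[(V)] The middle entry of $\t(i,j+1)$ is $f(\t(i,j))$.
\item[(I)] The first entry of $\t(0,j)$ is $\#$, and the middle entry of $\t(i,0)$ is $\omega(i,0)$.
\end{itemize}

Represent $(i,j)$ by the open \emph{cell} $C_{ij} = (2^{-i-1},2^{-i}) \times (2^{-j-1},2^{-j})$. For $u \in C_{00}$, put $u^{ij} = (2^{-i}u_1, 2^{-j}u_2) \in C_{ij}$. Regard $[0,1]^2 \times (Q \cup \{*\})$ as a union of parallel squares in $\Re^3$. Let $R_0$ be the graph on this set with the following edges:
\begin{itemize}
\item[(a)] from $(u,q)$ to $(u,q')$, for distinct $q,q' \in Q \cup \{*\}$;
\item[(b)] from $(u,q)$ to $((u_1/2,u_2),q')$ if the pair $(q,q') \in Q^2$ violates (H), and to $((u_1,u_2/2),q')$ if it violates (V);
\item[(c)] a loop at $(u,q)$, for $q \in Q$ and $u$ in the closure of the union of the cells at which $q$ violates (I).
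\end{itemize}
Since $\omega(i,0)$ is blank for $i \ge 1$, the closure in (c) is a finite union of rectangles. So $R_0$ is a graph in our sense, and it is computable from the machine.

\subsection*{Part (2)}
Let $R$ consist of a copy of $R_0$ at each level $h \in [0,1]$, together with edges from $(h,u,*)$ to $(h/2,u,*)$ for all $h$ and $u$. We show that $R$ has a semi-algebraic minimal cover iff the machine halts.

Suppose it halts. Then $\t^*(i,j) = \t^*(\min(i,n), \min(j,n))$ for some $n$. Let $T^\circ$ consist of the points $(h,u,q)$ with $u \in C_{ij}$ and $q \ne \t^*(i,j)$ for some $(i,j)$, allowing $q = *$. Its closure $T$ is a finite union of boxes. Every edge whose endpoints lie over cells has an endpoint in $T^\circ$, and these edges are dense in $R$. So $T$ is a cover. Each point of $T^\circ$ is joined to a point $(h,u,\t^*(i,j))$ outside $T$. So every cover inside $T$ contains $T^\circ$, and $T$ is minimal.

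Conversely, let $T$ be a semi-algebraic minimal cover. For $q \in Q \cup \{*\}$, let $T_q = \{\, (h,u) \mid (h,u,q) \in T \,\}$. The boundary of $T_q$ in $\Re^3$ has dimension at most two. So the points $u$ for which $[0,1] \times \{u\}$ meets one of these boundaries in an infinite set form a nowhere dense set. By Baire's Theorem, there is $u \in C_{00}$ such that no $u^{ij}$ is in this set.

Fix $(i,j)$. There is $h_0 > 0$ such that, for each $q$, the segment $(0,h_0) \times \{u^{ij}\}$ lies either in the interior of $T_q$ or outside $T_q$. For $q = *$ it lies in the interior, because of the edges between levels. Suppose it did so for every $q \in Q$ as well. Then, for $0 < h < h_0/2$, the point $(h,u^{ij},*)$ and its finitely many neighbors would be distinct interior points of $T$. A small ball around $(h,u^{ij},*)$ could be removed from $T$, contrary to minimality.

Hence there is $\t(i,j) \in Q$ with $(h,u^{ij},\t(i,j)) \notin T$ for all small $h > 0$, and it is unique by (a). By (b) and (c), $\t$ satisfies (H), (V) and (I), so $\t = \t^*$. For each $q \in Q$, the set of $s \in (0,1)$ such that $(h,(u_1,s),q) \notin T$ for all small $h > 0$ is semi-algebraic. It therefore contains or misses some interval $(0,s_0)$. Taking $s = 2^{-j}u_2$, we find that $\t^*(0,j)$ is eventually constant in $j$. So the machine halts.

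\subsection*{Part (3)}
Now let $R$ be $R_0$ with a loop added at every $(u,q)$ such that $q \in Q$ contains a halting state. We show that the square $A = [0,1]^2 \times \{*\}$ lies in a minimal cover iff the machine does not halt. As $\iota(A)$ is a parallelogram, this completes the proof.

Suppose the machine does not halt. The relatively open set $\bigcup_{i,j} C_{ij} \times \{\t^*(i,j)\}$ does not contain both endpoints of any edge. Its complement in the union of the squares is thus a cover, and contains a minimal cover $T$. By (a), $T$ contains each $C_{ij} \times \{*\}$, and hence it contains $A$.

Conversely, let a minimal cover $T$ contain $A$. Let $U$ be the relatively open set of $u \in [0,1]^2$ such that $(u,q) \notin T$ for some $q \in Q$. It is dense, for otherwise a relatively open piece of $A$ could be removed from $T$. By Baire's Theorem, there is $u \in C_{00}$ with $u^{ij} \in U$ for all $(i,j)$. Choose $\t(i,j) \in Q$ with $(u^{ij},\t(i,j)) \notin T$. By (b) and (c), $\t = \t^*$. Because of the added loops, no value of $\t^*$ contains a halting state. \qed

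\section{Concluding Remarks}

Although it is semi-algebraic, the set of stable equilibria need not be closed. Take two copies of $[0,1]$, writing $u$ for points of the first and $u'$ for points of the second. Join $u$ to $u'$, and join $u'$ to $v'$ whenever $v \le u/2$. Each $u > 0$ lies in a minimal cover, since some cover omits a neighborhood of $u'$. A minimal cover containing $0$ would have to omit points $u'$ with $u > 0$ arbitrarily small, and two of these would be joined. In the game of Lemma \ref{lem game}, $\iota(u)$ is therefore a stable equilibrium for $0 < u \le 1$, while $\iota(0)$ is not.

We have not evaluated the constant $c$, and for $m$ we have shown only that it is computable. It would be useful to know whether $m$ can be taken polynomial in $\k$, and to determine the complexity of recognizing a stable equilibrium. Finally, our results concern the definition in \cite{KM}. The reformulation by Mertens \cite{M} replaces minimality with conditions of connectedness and homological essentiality, and we do not know whether it has a lexicographic test like that of Theorem \ref{thm robust}.

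\end{document}
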